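# Information extraction and distortion-free transfer in chains of continuous variable teleporters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation through a long chain of non-maximally entangled pure links is optimized over all local protocols. The highest probability of transferring a $k$-level state without distortion is shown to be a product of explicit single-link factors, up to a relative error that vanishes for long chains. It is reached by unsharp Bell measurements that are completed after all results are known.

## 1. Introduction

An unknown state survives teleportation [1] only if the measurement record is independent of it. With finite squeezing, the continuous variable protocol [2] misses this condition. Hofmann, Ide, Kobayashi and Furusawa described the resulting distortion by a transfer operator and identified it as the back-action of a field measurement [3]. Their analysis concerns one link and one fixed measurement. It leaves open how often the back-action can be avoided when there are $L$ links and the measurements are arbitrary.

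The optimal probability of perfect transfer is known for one link [4] and for two qubit links [5]. For $L$ qubit links of concurrence $C<1$, it is at most $C^L$ [6,7]. Standard Bell measurements, whose distortions sometimes cancel by chance [7,8], reach order $C^L/\sqrt L$. Results 2 and 3 of [7] can be combined to reach $1-\sqrt{1-C^L}\approx C^L/2$ for even $L$, by swapping deterministically in each half and joining the halves last. I know of no better protocol for long chains. In higher dimensions there are product rules for the average G-concurrence [9,10] and exponential bounds for sequential transmission [11], but these do not determine the success probability.

In the following, that probability is determined for long chains, including its prefactor, for every number of levels. For qubits it is $(1-o(1))C^L$. The links may have infinite Schmidt rank, so the result applies to squeezed state entanglement.

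## 2. Continuous variable teleportation chains

Stations $j-1$ and $j$ share link $j$, for $j=1,\dots,L$. Each link is a pure state $\sum_n\sqrt{\lambda_n}\,|n\rangle|n\rangle$ with $\lambda_0\ge\lambda_1\ge\dots$, represented by $A_j=\mathrm{diag}(\sqrt{\lambda_n})$. The links need not be identical.

Let the record $x$ include a complete measurement of every discarded system. Whatever the number of communication rounds, each $x$ then acts as a product of local operators. Station $j-1$ applies a bra $\sum_{m,n}M_j(x)_{nm}\langle m|\langle n|$ to its incoming mode and its half of link $j$. The receiver applies $M_{L+1}(x)$. The transfer operator is

$$T(x)=M_{L+1}(x)\,A_LM_L(x)\cdots A_1M_1(x).\tag{1}$$

The operator of [3] is the case $L=1$, $\lambda_n=(1-q^2)q^{2n}$, $M_1=D(-\beta)/\sqrt\pi$ and $M_2=D(g\beta)$.

The same apparatus can be supplied with any other links. Conservation of probability therefore requires

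$$\int T^\dagger(x)T(x)\,dx\le\prod_j\mathrm{Tr}(A_j^\dagger A_j)\;\mathbb 1\tag{2}$$

for all diagonal Hilbert–Schmidt operators $A_j$, including complex ones. The integral may be a sum. The upper bounds below hold for every measurable family of bounded operators $M_j(x)$ satisfying (2), and hence for all separable operations.

Fix $k\ge2$. Assume that every link has Schmidt rank at least $k$, since otherwise $k$ levels cannot pass. For each link, choose $t>0$ with $\sum_n\min(\lambda_n,t)=kt$. Such a value exists between $\lambda_{k-1}$ and $1/k$ by continuity. Define

$$\mu_n=\max(\lambda_n,t)\quad(n<k),\qquad G_k=k\Big(\prod_{n<k}\mu_n\Big)^{1/k},\qquad \Gamma_k=\prod_{j=1}^LG_k^{(j)}.\tag{3}$$

At most $k$ of the $\lambda_n$ exceed $t$, so $\sum_{n<k}\mu_n=kt+\sum_n(\lambda_n-t)_+=1$. The vector $\mu$ is the concentrated spectrum used in [10], and $G_k$ is its G-concurrence [9].

Each link can be converted to the spectrum $\mu$ with certainty. For finite rank this follows from Nielsen's theorem [12]. The following construction, based on systematic sampling, covers infinite rank as well.

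Tile $[0,k)$ by consecutive half-open intervals of lengths $\pi_n=\min(\lambda_n,t)/t\le1$. For $y\in[0,1)$ and $i=0,\dots,k-1$, let $n_i$ label the interval containing $y+i$. These $k$ labels are distinct, and label $n$ occurs on a set of $y$ of measure $\pi_n$. The operators $\sum_i\pi_{n_i}^{-1/2}|i\rangle\langle n_i|$ therefore form a measurement with outcome $y$. It leaves the state $\sum_i\sqrt{\mu_i}\,|i\rangle|n_i\rangle$, and the neighbouring station relabels its basis.

The number $\Gamma_k$ limits every protocol, whether or not it starts with this conversion. For any linear map $J$ from $\mathbb C^k$ to the input space,

$$\int\mathcal D(x)\,dx\le\Gamma_k\,\frac{\mathrm{Tr}\,J^\dagger J}{k},\qquad \mathcal D(x)=\det\!\big(J^\dagger T^\dagger(x)T(x)J\big)^{1/k}.\tag{4}$$

This extends the determinant bounds of [6,7,9,10] to infinite rank and all separable operations.

The proof uses a maximum principle of the Bernstein–Walsh type. Write

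$$\mathcal D=\|TJe_1\wedge\dots\wedge TJe_k\|^{2/k},$$

and regard one diagonal entry of one $A_j$ as a complex variable $z$. By (1), the coefficient of $z$ in $T$ has rank at most one. The wedge product is thus an affine function $\omega_0+z\omega_1$, and

$$\mathcal D=|z|^{2/k}\,\|\omega_1+z^{-1}\omega_0\|^{2/k}.$$

A positive power of the norm of a holomorphic vector function is subharmonic. Apply Poisson's inequality to the last factor, as a function of $z^{-1}$ on the disc of radius $t^{-1/2}$. For $\lambda_n>t$ this gives

$$\mathcal D\big|_{z=\sqrt{\lambda_n}}\le(\lambda_n/t)^{1/k}\,\Big\langle\mathcal D\big|_{z=\sqrt t\,e^{i\theta}}\Big\rangle_\theta ,$$

where the probability distribution of $\theta$ depends only on $\lambda_n/t$.

Repeat this for each of the finitely many entries with $\lambda_n>t$, in every link. Each modified link has $\mathrm{Tr}\,A^\dagger A=\sum_n\min(\lambda_n,t)=kt$. For the modified chain, use the arithmetic–geometric mean inequality $\mathcal D\le\mathrm{Tr}(J^\dagger T^\dagger TJ)/k$ and integrate with (2). Each link contributes the factor

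$$kt\prod_{\lambda_n>t}(\lambda_n/t)^{1/k}=G_k,$$

which proves (4).

For squeezed state entanglement, put $d=\lfloor1/(1-q^2)\rfloor$. If $k\le d$, then $t=1/k$ and $G_k=1$. If $k>d$, take $t=q^{2(k-d)}/d$. The inequalities $q^2/(1-q^2)<d\le1/(1-q^2)$ give $\lambda_{k-d}\le t<\lambda_{k-d-1}$. Hence $\sum_n\min(\lambda_n,t)=(k-d)t+q^{2(k-d)}=kt$, as required. Substitution in (3) yields

$$G_k(q)=k\left[d^{-d}\,(1-q^2)^{k-d}\,q^{\,k(k-1)-d(d-1)}\right]^{1/k}<1\qquad(k>d).\tag{5}$$

## 3. Back-action cancellation

Let $K$ be a map between $k$-dimensional input and output subspaces, normalized by $|\det K|=1$. Let $P(K)$ be the supremum of the numbers $P$ for which local operations and classical communication can herald the operation $\rho\mapsto PK\rho K^\dagger$. In particular, $P(\mathbb 1)$ is the optimal probability of perfect teleportation.

The main result is the following. *Suppose that $\mu_0/\mu_{k-1}\le e^{2\Delta}$ in every link and that $K$ has condition number at most $e^\Delta$. Then there are positive constants $c_1,c_2$, depending only on $k$ and $\Delta$, such that*

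$$1-c_1\exp\!\Big[-c_2\big(\ln\Gamma_k^{-1}\big)^{1/3}\Big]\;\le\;\frac{P(K)}{\Gamma_k}\;\le\;1.\tag{6}$$

For identical links with $G_k<1$, this reads $P(\mathbb 1)=G_k^L\,\big(1-O(e^{-cL^{1/3}})\big)$.

For the upper bound, let $J$ be the isometry onto the input subspace. The heralded operation has a single Kraus operator, so $T(x)J=\chi(x)K$ for almost every accepted record. On these records $\mathcal D=|\chi|^2$. Thus $P=\int|\chi|^2dx\le\Gamma_k$ by (4).

The lower bound rests on the fact that the back-action itself amplifies small changes of the measurement basis. In its derivation, $c$ and all implied constants depend only on $k$ and $\Delta$.

**Distortion as a random walk.** Convert every link to its spectrum $\mu$, so that

$$A_j=\sqrt{G_k^{(j)}/k}\;e^{h_j}.$$

Here $h_j$ is real, diagonal and traceless, and its entries differ by at most $\Delta$. The end stations can apply the unitaries in the singular value decomposition of $K$. It is therefore enough to treat $K=e^\eta$, with $\eta$ of the same form as $h_j$.

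The standard Bell measurement [1] has $M_j=W_j/\sqrt k$, where $W_j$ is one of the $k^2$ products of a cyclic shift and a power of the clock matrix. Define

$$R_j=W_j\cdots W_1,\qquad \xi_j=R_j^{-1}h_jR_j,\qquad S_j=\xi_1+\dots+\xi_j,$$

with $R_0=\mathbb 1$ and $S_0=0$. Each $\xi_j$ is a cyclic shift of the diagonal of $h_j$. If $W_j$ is replaced by $V_j=R_jE_jR_{j-1}^{-1}$, with arbitrary matrices $E_j$, the product telescopes to

$$e^{h_L}V_L\cdots e^{h_1}V_1=R_L\,e^{S_L}\,\tilde E_L\cdots\tilde E_1,\qquad \tilde E_j=e^{-S_{j-1}}E_j\,e^{S_{j-1}}.\tag{7}$$

Without corrections, the distortion is $e^{S_L}$. The aim is to obtain $\tilde E_L\cdots\tilde E_1=e^{\eta-S_L}$ with all $E_j$ very close to $\mathbb 1$.

To count the records for which this is possible, give the $k^{2L}$ strings $(W_1,\dots,W_L)$ equal weight. This is a counting device and differs from their physical distribution. The shifts in $\xi_1,\dots,\xi_L$ are then independent and uniform. For each $a=0,\dots,k-2$, the difference $(S_j)_a-(S_j)_{a+1}$ is a random walk. Its steps are centred, are bounded by $\Delta$, and have variances

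$$\sigma_j^2=\frac1k\sum_{n\bmod k}\big[(h_j)_n-(h_j)_{n+1}\big]^2 .$$

Since $h_j$ is traceless, $\|h_j\|=O(\sigma_j)$. Normalization gives $1/G_k^{(j)}=\mathrm{Tr}\,e^{2h_j}/k=1+O(\sigma_j^2)$. Consequently

$$b:=\Big(\sum_j\sigma_j^2\Big)^{1/3}\ge c\,\big(\ln\Gamma_k^{-1}\big)^{1/3}.\tag{8}$$

It suffices to consider large $b$, since the remaining cases of (6) follow by increasing $c_1$.

**Favourable records.** Divide the chain into consecutive blocks, closing each block as soon as its total variance reaches $b^2$. A complete block has variance between $b^2$ and $2b^2$, so there are between $b/2-1$ and $b$ complete blocks.

Group them into cells of four consecutive blocks. Links left over at the end belong to no cell. Label the cells cyclically by $a=0,\dots,k-2$, so that each label occurs at least $b/(10k)$ times. The stations at which the four blocks of a cell begin are called steering stations. They are fixed in advance, and their number $H$ is at most $b$.

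In a cell with label $a$, let $s_1,\dots,s_4$ be the values of the walk $(S_j)_a-(S_j)_{a+1}$ at its steering stations. Call the cell good if

$$s_2-s_1\ge2b,\qquad b\le s_2-s_3\le2b,\qquad s_4-s_3\ge2b.\tag{9}$$

The three increments are independent, with standard deviations between $b$ and $\sqrt2\,b$. By the Berry–Esseen theorem, each distribution function is within $O(\Delta/b)$ of the corresponding Gaussian one. Each cell is therefore good with probability at least an absolute constant $p_0>0$, independently of the others.

Put $\gamma=p_0/(20k)$. By Hoeffding's inequality, the number $N_a$ of good cells with label $a$ is at least $\gamma b$, except with probability $e^{-cb}$.

Next, expand the required correction as

$$\eta-S_L=\sum_{a=0}^{k-2}\tau_a\big(|a\rangle\langle a|-|a+1\rangle\langle a+1|\big),\qquad\tau_a=\sum_{n\le a}(\eta-S_L)_n .$$

Each $\tau_a$ is a bounded constant plus independent centred terms of size $O(\sigma_j)$. Hoeffding's inequality gives $|\tau_a|\le\gamma b^2/4$, except with probability $2\exp(-cb^4/b^3)$. Thus a fraction $1-O(e^{-cb})$ of all records satisfies

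$$N_a\ge\gamma b\quad\text{and}\quad|\tau_a|/N_a\le b/4\qquad\text{for every }a.\tag{10}$$

These records are called favourable.

**Small corrections.** Fix a favourable record and a good cell with label $a$. Put

$$u=e^{\tau_a/N_a},\qquad \bar s=(s_2+s_3)/2,\qquad r=e^{-\bar s}.$$

On the levels $a$ and $a+1$, use the classical factorization into elementary matrices,

$$\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-\frac1{ru}&1\end{pmatrix}
\begin{pmatrix}1&r(u-1)\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\frac1r&1\end{pmatrix}
\begin{pmatrix}1&r(u^{-1}-1)\\0&1\end{pmatrix}.\tag{11}$$

Extend the four factors by the identity on the other levels. Read from right to left, they define $\tilde E$ at the four steering stations of the cell. Do this in every good cell, and set $\tilde E=\mathbb 1$ everywhere else. Each good cell then contributes one diagonal matrix to (7), and these matrices multiply to exactly $e^{\eta-S_L}$.

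Passing from $\tilde E$ to $E$ at the $i$th steering station multiplies an upper entry by $e^{s_i}$ and a lower entry by $e^{-s_i}$. Upper entries occur at stations 1 and 3, and lower entries at stations 2 and 4. By (9),

$$s_1,s_3\le\bar s-b/2,\qquad s_2,s_4\ge\bar s+b/2 .$$

By (10), the numbers $|u^{-1}-1|$, $|u-1|$ and $u^{-1}$ are at most $e^{b/4}$. Each $E_j-\mathbb 1$ therefore has at most one nonzero entry, of modulus at most $\delta=e^{-b/4}$. For every favourable record, this gives matrices $V_j$ with

$$e^{h_L}V_L\cdots e^{h_1}V_1=R_LK,\qquad\|V_j-W_j\|_2\le\delta,\tag{12}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Outside the steering stations, $V_j=W_j$.

**Delayed completion of the measurement.** The matrices $V_j$ depend on the entire record, so they can only be chosen after all stations have measured. An unsharp measurement makes this possible.

Write $\langle V|$ for the two-mode bra with $M=V/\sqrt k$. The $\langle W|$ form an orthonormal basis. Ordinary stations measure in this basis. Steering stations instead apply the measurement operators $\Pi_W^{1/2}$, where

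$$\Pi_W=(1-\delta)\,|W\rangle\langle W|+\frac{\delta}{k^2}\,\mathbb 1,\qquad\sum_W\Pi_W=\mathbb 1,$$

and keep their systems. If $\|V-W\|_2\le\delta$, the Cauchy–Schwarz inequality gives, for any vector $\phi$,

$$|\langle V|\phi\rangle|^2\le\Big(|\langle W|\phi\rangle|+\frac{\delta}{\sqrt k}\|\phi\|\Big)^2\le\Big(\frac1{1-\delta}+k\delta\Big)\langle\phi|\Pi_W|\phi\rangle .$$

With $p=1-(k+1)\delta$, the prefactor on the right is at most $1/p$. The bra $\sqrt p\,\langle V|\Pi_W^{-1/2}$ thus has norm at most one, so it is a possible outcome of a second local measurement. The two measurements together act as $\sqrt p\,\langle V|$.

The stations now broadcast their first results. If the record is favourable, each steering station makes the second measurement with its $V_j$. The run is accepted if all of these succeed, and the receiver applies $R_L^{-1}$. By (1) and (12), every accepted record has the same transfer operator,

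$$T=p^{H/2}\,k^{-L}\sqrt{\Gamma_k}\;K.$$

Summing over the favourable records gives

$$P(K)\ge\Gamma_k\,\big(1-(k+1)\,b\,e^{-b/4}\big)\big(1-O(e^{-cb})\big).$$

Together with (8), this proves (6).

For $K=\mathbb 1$, accepted records have $T^\dagger T\propto\mathbb 1$. They contain no information about the input, and the output is exact at every finite $L$.

Equation (6) also determines the optimal probability of sharing a pure state $\psi$ of Schmidt rank $k$ between the end stations. Sending half of a maximally entangled state through a suitable $K$ produces $\psi$ with probability $P(K)\,\mathrm{Tr}(K^\dagger K)/k=P(K)/G_k(\psi)$. Conversely, Bell teleportation through $\psi$ contributes $G_k(\psi)$ times the probability of obtaining $\psi$ to the integral in (4). For fixed $\psi$, the optimum is therefore $(1-o(1))\,\Gamma_k/G_k(\psi)$ as $\Gamma_k\to0$.

## 4. Coherent state teleportation

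Let coherent states be drawn from a Gaussian distribution $w(\alpha)$, with average state $\rho$. For a bounded operator $K$, define

$$n(K)=\mathrm{Tr}\,K\rho K^\dagger,\qquad f(K)=\int w(\alpha)\,|\langle\alpha|K|\alpha\rangle|^2\,d^2\alpha,\qquad F_k=\sup_{1\le\mathrm{rank}\,K\le k}\frac{f(K)}{n(K)} .$$

The $F_k$ are Namiki's Schmidt number benchmarks for heralded operations [13]. The value $F_1$ is the classical limit, and $F_k\to1$.

Let $P_L(F)$ be the highest success probability with which $L$ links of squeezing parameter $q$ give a conditional mean fidelity of at least $F$. If $F_{k-1}<F<F_k$, then for all large $L$

$$c\,G_k(q)^L\le P_L(F)\le\frac{2\,G_k(q)^L}{\big(\sqrt F-\sqrt{F_{k-1}}\big)^2},\tag{13}$$

with $c>0$ independent of $L$.

For the lower bound, choose $K$ of rank at most $k$ with $f(K)\ge F\,n(K)$. Its rank is exactly $k$, since $F>F_{k-1}$. The sender projects onto the support of $K$, and (6) implements $K$ with probability proportional to $G_k^L$. If $G_k=1$, that support can be teleported with certainty and $K$ applied as a local filter.

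For the upper bound, let $Q$ project onto $k-1$ leading eigenvectors of $T\rho T^\dagger$, and let $\epsilon(x)$ be the sum of the remaining eigenvalues. The function $\sqrt f$ is a seminorm bounded by $\sqrt n$. Splitting $T=QT+(\mathbb 1-Q)T$ gives

$$\sqrt{f(T)}\le\sqrt{F_{k-1}\,n(T)}+\sqrt{\epsilon}.\tag{14}$$

To bound $\epsilon$, take the columns $g_1,\dots,g_k$ of $J$ in (4) to be independent complex Gaussian vectors with covariance $\rho$. The Gram determinant is $\prod_iX_i$, where $X_i$ is the squared distance of $Tg_i$ from the span of $Tg_1,\dots,Tg_{i-1}$.

Given the earlier vectors, $X_i$ is a weighted sum of unit exponential variables $Y$. Its weights add up to at least $\epsilon$, because that span has dimension at most $k-1$. Concavity and Jensen's inequality bound the conditional mean by

$$\mathbb E\,X_i^{1/k}\ge\epsilon^{1/k}\,\mathbb E\,Y^{1/k}\ge\epsilon^{1/k}\,e^{\mathbb E\ln Y/k}\ge(\epsilon/2)^{1/k},$$

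since $\mathbb E\ln Y=-0.577\ldots>-\ln2$. Hence $\mathbb E\,\mathcal D\ge\epsilon/2$. As $\mathbb E\,\mathrm{Tr}\,J^\dagger J=k$, equation (4) gives $\int\epsilon\,dx\le2\Gamma_k$.

Now take the $L^2$ norm of (14) over the accepted records, whose total probability is $P$. This yields $\sqrt{FP}\le\sqrt{F_{k-1}P}+\sqrt{2\Gamma_k}$, which is the upper bound in (13).

The optimal loss of probability per link is thus a step function of the required fidelity. Any fidelity below $F_d$ is available at a probability independent of distance. Any fidelity above $F_d$ has exponentially small probability.

## 5. Photon number state teleportation

Consider an unknown superposition of $|0\rangle,\dots,|k-1\rangle$. At gain $g=q$, the transfer operator of [3] gives

$$T(\beta)|n\rangle=\kappa(\beta)\,\frac{\big((1-q^2)\beta^*+qa^\dagger\big)^n}{\sqrt{n!}}\,|0\rangle,\qquad\kappa(\beta)^2=\frac{1-q^2}{\pi}\,e^{-(1-q^2)|\beta|^2}.$$

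On this subspace $T(\beta)$ is triangular, with diagonal entries $\kappa q^n$, so $\mathcal D=\kappa^2q^{k-1}$. For $L$ such stages the integral in (4) equals $q^{(k-1)L}$. By Minkowski's determinant inequality, no measurement at the receiver can increase it. The probabilities of perfect transfer therefore compare as follows for $q^2<1/2$:

$$P_{\rm field}\le q^{(k-1)L},\qquad P_{\rm opt}=(1-o(1))\,\Big[k\,(1-q^2)^{1-1/k}\,q^{k-1}\Big]^L.\tag{15}$$

For weak squeezing, the field measurement loses a factor of at least about $k$ at every link. At 3 dB, where $q=1/3$, its factor per link for a qubit is at most $1/3$, while the optimum is $4\sqrt2/9\approx0.63$.

For $q^2\ge1/2$, a qubit passes through any number of links with certainty. A threshold of this kind was pointed out in [14]. Equations (5) and (6) also give the optimum beyond each threshold. At 10 dB, where $q=9/11$ and $d=3$, three levels pass with certainty. Four levels pass with optimal probability $(1-o(1))\,G_4^L$, where $G_4\approx0.985$.

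## 6. Conclusions

The determinant of the transfer operator measures the part of the back-action that no local protocol can remove. Its integral is at most $\Gamma_k$. In a long chain, all but a vanishing fraction of this weight can be placed on records that reveal nothing about the input. The product of G-concurrences is then the asymptotically exact probability of perfect teleportation.

The result assumes pure links and ideal non-Gaussian operations. The constants in (6) have not been optimized, and the exact optimum for short chains of three or more links remains open.

## References

[1] C. H. Bennett et al., Phys. Rev. Lett. **70**, 1895 (1993).

[2] S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. **80**, 869 (1998).

[3] H. F. Hofmann, T. Ide, T. Kobayashi and A. Furusawa, *Information extraction and quantum state distortions in continuous variable quantum teleportation*, arXiv (October 2001); see also Phys. Rev. A **62**, 062304 (2000).

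[4] G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).

[5] S. Bose, V. Vedral and P. L. Knight, Phys. Rev. A **60**, 194 (1999).

[6] A. Acín, J. I. Cirac and M. Lewenstein, arXiv:quant-ph/0612167.

[7] S. Perseguers, J. I. Cirac, A. Acín, M. Lewenstein and J. Wehr, arXiv:0708.1025.

[8] J. Modławska and A. Grudka, arXiv:0708.0667; M. Wang and F. Yan, arXiv:0903.1422.

[9] G. Gour, Phys. Rev. A **71**, 012318 (2005).

[10] X. Meng, Y. Cui, J. Gao, S. Havlin and A. E. Ruckenstein, arXiv:2110.04981.

[11] P. Masajada, A. Philip and A. Streltsov, arXiv:2605.23443.

[12] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[13] R. Namiki, arXiv:1511.03321.

[14] M. Ohliger, K. Kieling and J. Eisert, arXiv:1004.0081.
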